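\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ecal}{\mathcal{E}}

\begin{document}

\title{A Rado theorem for words in the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partition regularity, group words, Ramsey theory of finite groups, partite construction, complex of groups, profinite topology.}
\subjclass[2020]{05D10, 20B30, 20E26, 20F65}

\begin{abstract}
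We determine which finite sets of group words are partition regular over the finite symmetric groups. A set of non-trivial words takes distinct values of one color in every $r$-coloring of $S_n$, for every $r$ and all large $n$, if and only if no two of its words commute. In particular, nothing like Rado's columns condition is required. Earlier results for non-abelian groups concern special patterns such as $\{x,y,xy,yx\}$. We deduce the characterization from a Ramsey theorem for embeddings of finite groups, which also shows that the class of finite groups has the Ramsey property for subgroups of prime order. The proof starts from an infinite group acting on a CAT(0) complex and reaches a finite group by a partite construction combined with the Ribes--Zalesskii theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General background}

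A classical theorem of Schur says that every finite coloring of $\N$ admits a monochromatic set $\{x,y,x+y\}$. Rado \cite{Rado} found all the finite systems of linear equations with this property: they are the ones satisfying his \emph{columns condition}. Thus $\{x,y,x+y\}$ cannot be avoided, whereas $\{x,y,2x+3y\}$ can. Rado's theorem was extended to abelian groups by Deuber \cite{Deu} and to vector spaces over finite fields by Bergelson, Deuber and Hindman \cite{BDH}. Hindman and Leader \cite{HL} gave the corresponding characterization for finite sets of linear forms.

In a non-abelian group, linear forms are replaced by group words, and the same classification problem arises. Here the known results concern particular patterns. The non-commutative Schur theorem, which looks for products taken in both orders in one color, was initiated by Bergelson and McCutcheon \cite{BM} for amenable groups. Monochromatic sets $\{x,y,xy,yx\}$ with $xy\neq yx$ were found by Bergelson and Tao \cite{BT} in quasirandom finite groups, and by Sanders \cite{San} in finite groups with few commuting pairs. Bowen \cite{Bow} treated this pattern, and some relatives with more variables, in amenable groups. As far as we know, the classification problem has not been solved for any family of highly non-abelian groups.

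We solve it for the finite symmetric groups. Two distinct words which commute in the free group, such as $x^2$ and $x^3$, can be kept apart in every group by a bounded number of colors. We prove that this is the only obstruction (Theorem \ref{thm:main}). If $W$ is a finite set of pairwise non-commuting words and $n$ is large in terms of $W$ and $r$, then every $r$-coloring of $S_n$ admits a substitution under which the words of $W$ take distinct values of one color. This covers $\{x,y,x^2y^3\}$, whose abelian counterpart fails the columns condition, and $\{x,y,[x,y]\}$, which can be avoided in a free group.

The main step is a Ramsey theorem for colorings of the embeddings of a finite group $A$ into other finite groups (Theorem \ref{thm:ramsey}). It makes monochromatic any prescribed family of embeddings whose images intersect trivially in pairs. This gives the Ramsey property of finite groups for subgroups of prime order, a first case of the problem of finding a precompact Ramsey expansion of the class of finite groups (see \cite{HK} for this circle of problems). We do not solve that problem in general.

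The proof has two parts. First we glue copies of a finite group along a hypergraph of large girth and chromatic number. The curvature condition of Gersten and Stallings \cite{Sta}, in the form given in \cite{BH}, shows that the resulting group $\Gamma$ does not collapse. We have no control over the finite quotients of $\Gamma$. Therefore, in the second part, we use $\Gamma$ only as a guide for the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{NR79,NR89}. Controlling such a construction by a projection to a fixed Ramsey object is an idea developed in \cite{HN}. In our case the projection respects only relations with a bounded number of syllables, and the bound is halved at each step. After each step the theorem of Ribes and Zalesskii \cite{RZ} brings us back to a finite group. The connection between that theorem and finite versions of free constructions goes back to Herwig and Lascar \cite{HeL}.

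\subsection{Structure of the paper}

The results we quote are collected in Section \ref{sec:prelim}, and our two theorems are stated in Section \ref{sec:statements}. The group $\Gamma$ is built in Section \ref{sec:gamma}. Section \ref{sec:marked} carries out one step of the partite construction, and Section \ref{sec:ramsey} iterates it. The characterization of partition regular sets of words follows in Section \ref{sec:words}. Section \ref{sec:free} shows that the symmetric groups cannot be replaced by free groups, and Section \ref{sec:questions} lists some questions. Two standard facts about free groups are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and colorings}

We write $F_d$ for the free group of rank $d$ and call its elements \textbf{words}. Our commutator is $[x,y]=xyx^{-1}y^{-1}$. The set of injective homomorphisms from a group $A$ to a group $G$ is denoted by $\Emb(A,G)$. An \textbf{$r$-coloring} of a set is a map from it to $\{1,\dots,r\}$. A subset is \textbf{monochromatic} if the map is constant on it.

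\subsection{Two results from Ramsey theory}

A \textbf{$k$-uniform hypergraph} $(Q,\Ecal)$ consists of a set $Q$ and a family $\Ecal$ of $k$-element subsets of $Q$. Its \textbf{incidence graph} has vertex set $Q\sqcup\Ecal$, with $q$ joined to $e$ when $q\in e$.

\begin{thm}[Erd\H{o}s and Hajnal \cite{EH}]\label{thm:EH}
For all $k\geq2$ and $r,g\geq1$ there is a finite $k$-uniform hypergraph $(Q,\Ecal)$ whose incidence graph has no cycle of length less than $g$, and such that every $r$-coloring of $Q$ makes some $e\in\Ecal$ monochromatic.
\end{thm}

Let $V$ be a finite non-empty set. A \textbf{line} in $V^n$ is a sequence $\lambda\in(V\sqcup\{*\})^n$ in which $*$ occurs at least once. For $v\in V$, the point $\lambda[v]\in V^n$ is obtained by replacing every $*$ by $v$.

\begin{thm}[Hales and Jewett \cite{HJ}]\label{thm:HJ}
For every $V$ and $r$ there is $n$ such that every $r$-coloring of $V^n$ makes $\{\lambda[v]:v\in V\}$ monochromatic for some line $\lambda$.
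\end{thm}

\subsection{Stars of finite groups}\label{sub:stars}

Let $R$ and $P$ be finite groups, let $H\leq P$, and let $\iota_\lambda\in\Emb(H,R)$ for $\lambda$ in a finite set $\Lambda$. Take a copy $P^\lambda=\{x^\lambda:x\in P\}$ of $P$ for each $\lambda$. The \textbf{amalgam} $\Delta$ of these data is the quotient of the free product of $R$ and the groups $P^\lambda$ by the relations $h^\lambda=\iota_\lambda(h)$, for $h\in H$ and $\lambda\in\Lambda$. We use the following facts from Bass--Serre theory \cite[I.4.4 and II.2.6]{Ser}.

\begin{enumerate}
\item The groups $R$ and $P^\lambda$ embed in $\Delta$, and $R\cap P^\lambda=\iota_\lambda(H)$.
\item Consider the graph on $\Delta/R\sqcup\bigsqcup_\lambda\Delta/P^\lambda$ in which $gR$ is joined to $gP^\lambda$ for all $g$ and $\lambda$. This graph is a tree.
\item The group $\Delta$ is finitely generated and virtually free.
\end{enumerate}

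The case $R=H=\{1\}$ is a free product of finitely many copies of $P$.

\subsection{The profinite topology}

A subset $Z$ of a group is \textbf{closed in the profinite topology} if for every $g\notin Z$ there is a normal subgroup $M$ of finite index with $gM\cap Z=\emptyset$.

\begin{thm}[Ribes and Zalesskii \cite{RZ}]\label{thm:RZ}
If $K_1,\dots,K_m$ are finitely generated subgroups of a free group, then the set $K_1K_2\cdots K_m$ is closed in the profinite topology.
\end{thm}

The same holds for products of cosets in virtually free groups; see Lemma \ref{lem:RZvirt}.

\subsection{Complexes of groups}\label{sub:complexes}

Let $Y$ be a finite simplicial complex of dimension two, built from Euclidean triangles. A \textbf{simple complex of groups} over $Y$ assigns a group $G_\sigma$ to each simplex $\sigma$, and an injective homomorphism $G_\sigma\to G_\tau$ to each face $\tau\subset\sigma$, compatibly with composition.

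The \textbf{link} of a vertex $y$ is the following metric graph. Its vertices are the cosets in $G_y/G_\sigma$, for the edges $\sigma$ containing $y$. Its edges are the cosets in $G_y/G_\tau$, for the triangles $\tau$ containing $y$. The edge $gG_\tau$ joins $gG_\sigma$ and $gG_{\sigma'}$, where $\sigma,\sigma'$ are the sides of $\tau$ at $y$. Its length is the angle of $\tau$ at $y$.

\begin{thm}[{\cite[Theorem II.12.28]{BH}}]\label{thm:BH}
Suppose that $Y$ is simply connected and that every cycle in the link of every vertex has length at least $2\pi$. Then there is a group $\Gamma$ acting by simplicial isometries on a CAT(0) complex $D\supset Y$ such that:
\begin{enumerate}
\item $Y$ meets each orbit in exactly one point;
\item the stabilizer of each interior point of a simplex $\sigma$ of $Y$ is a copy of $G_\sigma$, and the given homomorphisms are the inclusions between these stabilizers.
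\end{enumerate}
\end{thm}

The only property of CAT(0) spaces we need is that any two points are joined by a unique shortest path.

\section{Partition regular sets of words}\label{sec:statements}

\subsection{The characterization}

\begin{defn}
Let $W\subset F_d$ be finite and let $G$ be a group. We say that $W$ is \textbf{$r$-regular over $G$} if for every $r$-coloring of $G$ there is a homomorphism $\varphi:F_d\to G$ which is injective on $W$ and for which $\varphi(W)$ is monochromatic.
\end{defn}

The injectivity rules out degenerate substitutions, such as the trivial homomorphism.

\begin{thm}\label{thm:main}
For a finite set $W\subset F_d\setminus\{1\}$ the following are equivalent:
\begin{enumerate}
\item No two distinct words of $W$ commute.
\item For every $r$ there is $n$ such that $W$ is $r$-regular over $S_n$.
\item For every $r$ there is a group over which $W$ is $r$-regular.
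\end{enumerate}
If these conditions hold and $W'\supset W$ is a finite subset of $F_d$, then for $n$ large in terms of $W'$ and $r$ the homomorphism in (2) can be chosen injective on $W'$.
\end{thm}

The last assertion allows one to forbid all relations of a given length among the permutations that are substituted.

\begin{example}
Condition (1) holds for $\{x,y,x^2y^3\}$ and for $\{x,y,xy,yx,[x,y]\}$. It holds for the set of all non-empty products of distinct generators of $F_d$, taken in every possible order. More generally, take all non-trivial words of length at most $\ell$ which are not proper powers, and keep one word from each pair $\{w,w^{-1}\}$. This set satisfies (1), because commuting elements of a free group are powers of a common element.
\end{example}

\begin{rem}
The property of being $r$-regular passes to overgroups. Hence $S_n$ can be replaced in (2) by $A_n$, or by $\mathrm{GL}_n(K)$ for any field $K$. If a single group contains copies of all finite groups, as the group of finitely supported permutations of $\N$ does, then (1) characterizes the sets which are $r$-regular over it for every $r$.
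\end{rem}

\subsection{A Ramsey theorem for finite groups}

The implication (1)$\Rightarrow$(2) will be deduced from the following result.

\begin{thm}\label{thm:ramsey}
Let $A$ and $B$ be finite groups, and let $f_1,\dots,f_k\in\Emb(A,B)$ satisfy
\begin{equation}\label{eq:disjoint}
f_j(A)\cap f_{j'}(A)=\{1\}\qquad(j\neq j').
\end{equation}
For every $r$ there is a finite group $G$ such that every $r$-coloring of $\Emb(A,G)$ makes $\{\psi\circ f_1,\dots,\psi\circ f_k\}$ monochromatic for some $\psi\in\Emb(B,G)$.
\end{thm}

For $k=1$ we may take $G=B$. Until the proof is completed in Section \ref{sec:ramsey}, we fix $A,B,f_1,\dots,f_k$ and $r$ as in the theorem, with $k\geq2$.

\section{Gluing copies of $B$ along a hypergraph}\label{sec:gamma}

Fix a hypergraph $(Q,\Ecal)$ given by Theorem \ref{thm:EH} with $g=12$. After deleting vertices, we may assume that each $q\in Q$ belongs to some $e\in\Ecal$. Enumerate each $e\in\Ecal$ as $\{e_1,\dots,e_k\}$.

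\begin{prop}\label{prop:gamma}
There are a group $\Gamma$ and embeddings $\gamma_q\in\Emb(A,\Gamma)$ and $\beta_e\in\Emb(B,\Gamma)$, for $q\in Q$ and $e\in\Ecal$, such that:
\begin{enumerate}
\item $\beta_e\circ f_j=\gamma_{e_j}$ for all $e$ and $j$;
\item $\gamma_q(A)\cap\gamma_{q'}(A)=\{1\}$ whenever $q\neq q'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the incidence graph, and let $Y$ be the cone over $I$ with apex $o$. Then $Y$ is simply connected, and its triangles are the sets $\{o,q,e\}$ with $q\in e$. Make each of them a copy of one Euclidean triangle, with angle $\pi/6$ at $o$, angle $\pi/2$ at $q$ and angle $\pi/3$ at $e$.

Assign the trivial group to every simplex containing $o$. Assign $B$ to each vertex $e$, and $A$ to each vertex $q$ and to each edge of $I$. The group of the edge $\{e_j,e\}$ maps to the group of $e_j$ by the identity, and to the group of $e$ by $f_j$. We check the three kinds of links.

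The link of $o$ is $I$, with edges of length $\pi/6$. Its cycles have at least $12$ edges.

The link of $q$ is the complete bipartite graph between $A$ and $\{e\in\Ecal:q\in e\}$, with edges of length $\pi/2$. Its cycles have at least $4$ edges.

The link of $e$ is the bipartite graph between $B$ and $\bigsqcup_jB/f_j(A)$ in which $b$ is joined to each $bf_j(A)$, with edges of length $\pi/3$. A cycle with $4$ edges would give $b\neq b'$ and $j\neq j'$ with $b^{-1}b'\in f_j(A)\cap f_{j'}(A)$, contrary to \eqref{eq:disjoint}. So its cycles have at least $6$ edges.

In all cases the cycles have length at least $2\pi$. Let $\Gamma$ and $D$ be given by Theorem \ref{thm:BH}. Let $\gamma_q$ and $\beta_e$ be the identifications of $A$ and $B$ with the stabilizers of $q$ and $e$. Then (1) holds.

For (2), suppose that $g\neq1$ fixes two distinct vertices $q,q'\in Q$. Then $g$ fixes pointwise the shortest path $c$ between them. The map $D\to Y$ which sends each point to the representative of its orbit is an isometry on each simplex and is the identity on $Y$. It therefore takes $c$ to a path in $Y$ with the same endpoints and no greater length. By uniqueness, $c\subset Y$.

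The points of $Y\setminus I$ have trivial stabilizers, so in fact $c\subset I$. Hence $c$ passes through three consecutive vertices $e_j,e,e_{j'}$ with $j\neq j'$. It follows that $g\in\beta_e\big(f_j(A)\cap f_{j'}(A)\big)=\{1\}$, a contradiction.
\end{proof}

The group $\Gamma$ satisfies the conclusion of Theorem \ref{thm:ramsey}, apart from finiteness. We fix it, together with the embeddings $\gamma_q$ and $\beta_e$.

\section{Admissible marked groups}\label{sec:marked}

\subsection{Definitions}

\begin{defn}
A \textbf{marked group} is a group $P$ together with non-empty finite sets $V_q\subset\Emb(A,P)$, for $q\in Q$. We write $P_q$ for the subgroup generated by the images of the members of $V_q$. A \textbf{morphism} from $(P,(V_q))$ to $(P',(V'_q))$ is an embedding $\psi:P\to P'$ with $\psi\circ V_q\subset V'_q$ for every $q$.
\end{defn}

A \textbf{$q$-syllable} is a formal product $v_1(a_1)\cdots v_s(a_s)$, with $v_l\in V_q$ and $a_l\in A$. Its length $s$ is arbitrary. Its \textbf{value} is the element of $P_q$ which it represents, and its \textbf{degree} is $a_1\cdots a_s\in A$.

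\begin{defn}
Let $N\geq1$. A marked group is \textbf{$N$-admissible} if the following holds for all $m\leq N$ and all $q_1,\dots,q_m\in Q$. If $u_j$ is a $q_j$-syllable for each $j$, and the product of the values of $u_1,\dots,u_m$ is $1$, then
\[
\gamma_{q_1}(\deg u_1)\cdots\gamma_{q_m}(\deg u_m)=1\quad\text{in }\Gamma.
\]
\end{defn}

By the case $m=1$, the degree of a $q$-syllable in an admissible marked group depends only on its value. We thus obtain homomorphisms
\[
d_q:P_q\to A,\qquad d_q\circ v=\mathrm{id}_A\quad(v\in V_q).
\]
In these terms, $N$-admissibility says that for $m\leq N$ and $x_j\in P_{q_j}$,
\begin{equation}\label{eq:adm}
x_1\cdots x_m=1\quad\Longrightarrow\quad\gamma_{q_1}(d_{q_1}(x_1))\cdots\gamma_{q_m}(d_{q_m}(x_m))=1.
\end{equation}

\begin{lem}\label{lem:intersection}
If $P$ is $2$-admissible and $q\neq q'$, then $d_q$ and $d_{q'}$ are both trivial on $P_q\cap P_{q'}$.
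\end{lem}

\begin{proof}
Let $x\in P_q\cap P_{q'}$. Applying \eqref{eq:adm} to $x\cdot x^{-1}=1$ gives $\gamma_q(d_q(x))=\gamma_{q'}(d_{q'}(x))$. Now use Proposition \ref{prop:gamma}(2).
\end{proof}

\subsection{Finite quotients}

\begin{prop}\label{prop:quotient}
Let $P$ be a finitely generated, virtually free, $N$-admissible marked group. Then there is a homomorphism $\pi$ from $P$ onto a finite group such that:
\begin{enumerate}
\item $\pi$ is injective on every finite subgroup of $P$;
\item the group $\pi(P)$, marked by the sets $\pi\circ V_q$, is $N$-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Call a sequence $(q_1,a_1),\dots,(q_m,a_m)$ in $Q\times A$ \emph{forbidden} if $m\leq N$ and $\gamma_{q_1}(a_1)\cdots\gamma_{q_m}(a_m)\neq1$. There are finitely many forbidden sequences. For each of them, \eqref{eq:adm} shows that the set
\[
Z=d_{q_1}^{-1}(a_1)\cdots d_{q_m}^{-1}(a_m)
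\]
does not contain $1$.

The subgroup $\ker d_q$ has finite index in the finitely generated group $P_q$, so it is finitely generated. Hence $Z$ is a product of cosets of finitely generated subgroups. By Lemma \ref{lem:RZvirt}, some normal subgroup of finite index is disjoint from $Z$.

Intersect these finitely many normal subgroups with a free normal subgroup of finite index. Let $M$ be the result and $\pi:P\to P/M$ the quotient map. Then (1) holds because $M$ is torsion-free.

Every $q$-syllable of $P/M$ lifts to a $q$-syllable of $P$ with the same degree. A failure of (2) would therefore give a forbidden sequence whose set $Z$ meets $M$. This is impossible.
\end{proof}

\subsection{Amalgamation along one part}\label{sub:amalgamation}

In this subsection and the next, $P$ is a finite $2N$-admissible marked group and $i\in Q$ is fixed. Let $n$ be given by Theorem \ref{thm:HJ} for $V_i$ and $r$, and let $\Lambda$ be the set of lines in $V_i^n$. Put
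\[
H=P_i,\qquad R=H^n\times A.
\]
For $\lambda\in\Lambda$ define $\iota_\lambda:H\to R$ by
\[
\iota_\lambda(h)=(h_1,\dots,h_n,d_i(h)),\qquad
h_t=\begin{cases}h&\text{if }\lambda_t=*,\\ \lambda_t(d_i(h))&\text{if }\lambda_t\in V_i.\end{cases}
\]
Each coordinate is a homomorphism, and at least one is the identity. Thus $\iota_\lambda$ is an embedding.

Let $\Delta$ be the amalgam of these data, as in Subsection \ref{sub:stars}. For $v\in V_q$ write $v^\lambda$ for the embedding $a\mapsto v(a)^\lambda$. We mark $\Delta$ by the sets
\[
V'_q=\{v^\lambda:v\in V_q,\ \lambda\in\Lambda\}.
\]
Each map $x\mapsto x^\lambda$ is then a morphism $P\to\Delta$.

A point $w\in V_i^n$ defines an embedding $\widehat w:A\to R$ by $\widehat w(a)=(w_1(a),\dots,w_n(a),a)$. Since $d_i\circ v=\mathrm{id}_A$ for $v\in V_i$, we have
\begin{equation}\label{eq:line}
v^\lambda=\iota_\lambda\circ v=\widehat{\lambda[v]}\qquad(v\in V_i,\ \lambda\in\Lambda).
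\end{equation}

Next, define a homomorphism $\theta:R\to\Gamma$ by $\theta(h_1,\dots,h_n,a)=\gamma_i(a)$. Then
\begin{equation}\label{eq:theta}
\theta\circ\iota_\lambda=\gamma_i\circ d_i\qquad(\lambda\in\Lambda).
\end{equation}
For $q\neq i$ put
\[
K_q=P_q\cap H,\qquad R_q=K_q^n\times\{1\}\leq R.
\]
Clearly $\theta$ is trivial on $R_q$. By Lemma \ref{lem:intersection}, both $d_i$ and $d_q$ are trivial on $K_q$. In particular $\iota_\lambda(K_q)\subset R_q$. Conversely, if $\iota_\lambda(h)\in R_q$, then a coordinate $t$ with $\lambda_t=*$ shows that $h\in K_q$. Hence
\begin{equation}\label{eq:Rq}
R_q\cap\iota_\lambda(H)=\iota_\lambda(K_q).
\end{equation}

\subsection{The amalgam is admissible}

By an \textbf{expression} we mean a formal product
\begin{equation}\label{eq:expression}
U=\rho_0\,x_1^{\lambda_1}\rho_1\cdots x_L^{\lambda_L}\rho_L,
\end{equation}
where $L\geq0$, $\rho_l\in R$, each $\lambda_l$ is a line, and $x_l\in P_{q(l)}$ for a specified index $q(l)\in Q$. Its \textbf{value} $[U]$ is the product computed in $\Delta$. Its \textbf{label} $\langle U\rangle\in\Gamma$ is obtained by replacing each $\rho_l$ by $\theta(\rho_l)$ and each $x_l^{\lambda_l}$ by $\gamma_{q(l)}(d_{q(l)}(x_l))$, and multiplying.

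We concatenate two expressions by multiplying the two letters from $R$ that become adjacent. Values and labels are both multiplicative under concatenation.

An expression traces a walk $y_0,z_1,y_1,\dots,z_L,y_L$ in the tree of $\Delta$. Here $y_0=R$ and
\[
z_l=g_lP^{\lambda_l},\qquad y_l=g_lx_l^{\lambda_l}R,\qquad\text{where }g_l=\rho_0x_1^{\lambda_1}\cdots x_{l-1}^{\lambda_{l-1}}\rho_{l-1}.
\]
Note that $y_{l-1}=g_lR$, so consecutive vertices are indeed adjacent.

\begin{lem}\label{lem:reduced}
For every $q$-syllable $u$ of $\Delta$ there is an expression which has the same value as $u$, has label $\gamma_q(\deg u)$, and whose walk visits no vertex twice.
\end{lem}

\begin{proof}
If $q=i$, then by \eqref{eq:line} the value of $u$ lies in $R$ and has last coordinate $\deg u$. So an expression with $L=0$ will do.

Let $q\neq i$. Consider the expressions with the required value and label in which all $\rho_l$ lie in $R_q$ and all $q(l)$ are equal to $q$. The syllable $u$ itself gives one, with all $\rho_l=1$. Choose one with $L$ minimal. We show that its walk does not backtrack, which suffices in a tree.

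Suppose that $y_{l-1}=y_l$. Then $x_l^{\lambda_l}\in R$, so $x_l\in P_q\cap H=K_q$. We may replace $\rho_{l-1}x_l^{\lambda_l}\rho_l$ by the single letter $\rho_{l-1}\iota_{\lambda_l}(x_l)\rho_l\in R_q$.

Suppose that $z_l=z_{l+1}$. Then $\lambda_l=\lambda_{l+1}=\lambda$, say, and $\rho_l\in R\cap P^\lambda=\iota_\lambda(H)$. By \eqref{eq:Rq}, $\rho_l=\iota_\lambda(\kappa)$ for some $\kappa\in K_q$. We may replace $x_l^\lambda\rho_lx_{l+1}^\lambda$ by the single letter $(x_l\kappa x_{l+1})^\lambda$.

Neither replacement changes the value. Neither changes the label, since $\theta$ is trivial on $R_q$ and $d_q$ is trivial on $K_q$. Both decrease $L$, contrary to its minimality.
\end{proof}

\begin{lem}\label{lem:loop}
Let $U$ be an expression in which no vertex occurs more than $N$ times among $z_1,\dots,z_L$. If $[U]\in R$, then $\langle U\rangle=\theta([U])$.
\end{lem}

\begin{proof}
For $0\leq a\leq b\leq L$ let $U_{a,b}$ be the part of \eqref{eq:expression} running from $\rho_a$ to $\rho_b$, inclusive. Then $[U_{a,b}]\in R$ if and only if $y_a=y_b$. We prove by induction on $b-a$ that
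\begin{equation}\label{eq:induction}
y_a=y_b\quad\Longrightarrow\quad\langle U_{a,b}\rangle=\theta([U_{a,b}]).
\end{equation}
The lemma is the case $a=0$, $b=L$. For $a=b$, \eqref{eq:induction} holds by definition.

Let $a<b$ and $y_a=y_b$. If $y_c=y_a$ for some $a<c<b$, then
\[
[U_{a,b}]=[U_{a,c}]\,\rho_c^{-1}\,[U_{c,b}],\qquad
\langle U_{a,b}\rangle=\langle U_{a,c}\rangle\,\theta(\rho_c)^{-1}\langle U_{c,b}\rangle,
\]
and \eqref{eq:induction} follows from the inductive hypothesis.

Otherwise, the walk from $z_{a+1}$ to $z_b$ avoids $y_a$ and joins two neighbors of $y_a$. As we are in a tree, these neighbors are the same vertex $z$. Let
\[
a+1=l_1<l_2<\dots<l_s=b
\]
be the indices $l\in(a,b]$ with $z_l=z$. By assumption $s\leq N$. All the lines $\lambda_{l_j}$ are equal to one line $\lambda$.

Fix $j<s$ and put $U_j=U_{l_j,\,l_{j+1}-1}$. The walk from $y_{l_j}$ to $y_{l_{j+1}-1}$ avoids $z$ and joins two neighbors of $z$, so its endpoints coincide. Thus $[U_j]\in R$, and by induction $\langle U_j\rangle=\theta([U_j])$.

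Moreover $g_{l_{j+1}}=g_{l_j}x_{l_j}^\lambda[U_j]$, and $g_{l_j}$ and $g_{l_{j+1}}$ lie in the same coset $z$ of $P^\lambda$. Hence $[U_j]\in R\cap P^\lambda$, that is, $[U_j]=\iota_\lambda(h_j)$ for some $h_j\in H$. By \eqref{eq:theta},
\begin{equation}\label{eq:inner}
\langle U_j\rangle=\gamma_i(d_i(h_j)).
\end{equation}

Now
\[
U_{a,b}=\rho_a\,x_{l_1}^\lambda\,U_1\,x_{l_2}^\lambda\cdots U_{s-1}\,x_{l_s}^\lambda\,\rho_b.
\]
Its value is $\rho_ah^\lambda\rho_b$, where $h=x_{l_1}h_1x_{l_2}\cdots h_{s-1}x_{l_s}\in P$. This value lies in $R$, so $h\in H$. We have obtained the relation
\[
x_{l_1}h_1x_{l_2}\cdots h_{s-1}x_{l_s}h^{-1}=1
\]
in $P$. It has $2s\leq2N$ factors, with $x_{l_j}\in P_{q(l_j)}$ and $h_j,h\in P_i$. Since $P$ is $2N$-admissible, \eqref{eq:adm} applies to it. Together with \eqref{eq:inner} and \eqref{eq:theta}, this gives
\[
\langle U_{a,b}\rangle=\theta(\rho_a)\,\gamma_i(d_i(h))\,\theta(\rho_b)=\theta\big(\rho_a\,\iota_\lambda(h)\,\rho_b\big)=\theta([U_{a,b}]).\qedhere
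\]
\end{proof}

\begin{prop}\label{prop:amalgam}
The marked group $\Delta$ is $N$-admissible.
\end{prop}

\begin{proof}
Let $m\leq N$, and let $u_j$ be a $q_j$-syllable of $\Delta$ for $1\leq j\leq m$. Assume that the product of their values is $1$. Replace each $u_j$ by an expression given by Lemma \ref{lem:reduced}, and let $U$ be the concatenation of these expressions.

The walk of $U$ consists of $m$ translates of walks without repeated vertices. Hence no vertex occurs more than $m$ times among its vertices $z_l$. Since $[U]=1$, Lemma \ref{lem:loop} gives
\[
\gamma_{q_1}(\deg u_1)\cdots\gamma_{q_m}(\deg u_m)=\langle U\rangle=\theta(1)=1.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:step}
Let $P$ be a finite $2N$-admissible marked group and let $i\in Q$. There is a finite $N$-admissible marked group $P'$ such that every $r$-coloring of $\Emb(A,P')$ makes $\psi\circ V_i$ monochromatic for some morphism $\psi:P\to P'$.
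\end{cor}

\begin{proof}
By Proposition \ref{prop:amalgam} we may apply Proposition \ref{prop:quotient} to $\Delta$. Let $\pi:\Delta\to P'$ be the resulting finite quotient. It is injective on $R$ and on each $P^\lambda$.

Given a coloring of $\Emb(A,P')$, color each $w\in V_i^n$ by the color of $\pi\circ\widehat w$. By the choice of $n$, some line $\lambda$ is monochromatic. By \eqref{eq:line}, the morphism $\psi(x)=\pi(x^\lambda)$ is as required.
\end{proof}

\section{Finite groups are Ramsey for trivially intersecting embeddings}\label{sec:ramsey}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Identify $Q$ with $\{1,\dots,T\}$. Form the free product of copies $B^e$ of $B$, for $e\in\Ecal$. Let $f_j^e:A\to B^e$ be the corresponding copy of $f_j$, and mark the free product by the non-empty sets $\{f_j^e:e_j=q\}$.

The embeddings $\beta_e$ define a homomorphism from the free product to $\Gamma$. By Proposition \ref{prop:gamma}(1), it sends the value of every $q$-syllable $u$ to $\gamma_q(\deg u)$. Hence the free product is $N$-admissible for every $N$.

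By Proposition \ref{prop:quotient}, it has a finite $2^T$-admissible quotient $P^{(0)}$. Denote its marking by $(V_q^{(0)})$. This quotient comes with embeddings $\alpha_e\in\Emb(B,P^{(0)})$ such that
\begin{equation}\label{eq:alpha}
\alpha_e\circ f_j\in V^{(0)}_{e_j}\qquad(e\in\Ecal,\ 1\leq j\leq k).
\end{equation}

For $t=1,\dots,T$, apply Corollary \ref{cor:step} to $P^{(t-1)}$ with $i=t$ and $N=2^{T-t}$. This gives a finite $2^{T-t}$-admissible marked group $P^{(t)}$, with marking $(V_q^{(t)})$. We claim that $G=P^{(T)}$ has the required property.

Let $\chi$ be an $r$-coloring of $\Emb(A,G)$. We choose morphisms $\psi_t:P^{(t-1)}\to P^{(t)}$ for $t=T,T-1,\dots,1$. Once $\psi_T,\dots,\psi_{t+1}$ have been chosen, color $v\in\Emb(A,P^{(t)})$ by $\chi(\psi_T\circ\dots\circ\psi_{t+1}\circ v)$. Then choose $\psi_t$ so that $\psi_t\circ V_t^{(t-1)}$ is monochromatic for this coloring.

Put $\Psi=\psi_T\circ\dots\circ\psi_1$. The morphism $\psi_{t-1}\circ\dots\circ\psi_1$ carries $V_t^{(0)}$ into $V_t^{(t-1)}$. Hence $\chi$ is constant on $\Psi\circ V_t^{(0)}$ for every $t\in Q$.

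These constants form an $r$-coloring of $Q$. By the choice of the hypergraph, some $e\in\Ecal$ is monochromatic. By \eqref{eq:alpha}, the embedding $\psi=\Psi\circ\alpha_e$ is as required.
\end{proof}

\begin{cor}\label{cor:elements}
Let $p$ be a prime, and let $b_1,\dots,b_k$ be elements of order $p$ in a finite group $B$ which generate distinct subgroups. For every $r$ there is a finite group $G$ such that every $r$-coloring of $G$ makes $\{\psi(b_1),\dots,\psi(b_k)\}$ monochromatic for some $\psi\in\Emb(B,G)$.
\end{cor}

\begin{proof}
Take $A=\Z/p\Z$, and let $f_j$ send a fixed generator of $A$ to $b_j$. Distinct subgroups of order $p$ intersect trivially, so Theorem \ref{thm:ramsey} applies. Color each embedding of $A$ by the color of the image of the generator.
\end{proof}

\begin{cor}\label{cor:subgroups}
For every finite group $B$, prime $p$ and $r\geq1$ there is a finite group $G$ with the following property. In every $r$-coloring of the subgroups of order $p$ of $G$, there is a copy of $B$ all of whose subgroups of order $p$ have the same color.
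\end{cor}

\begin{proof}
We may assume that $B$ has subgroups of order $p$. Choose one generator for each of them and apply Corollary \ref{cor:elements}. Color an element of order $p$ by the color of the subgroup it generates, and color the other elements arbitrarily.
\end{proof}

\begin{example}
Corollary \ref{cor:elements} has content even for abelian $B$. Color each non-zero vector of $\FF_7^n$ by its first non-zero entry. If $x$ and $y$ have color $c$, then $2x+2y$ has color $2c$ or $4c$. So $\{x,y,2x+2y\}$ is never monochromatic. Nevertheless, for large $n$, every $r$-coloring of $S_n$ contains a monochromatic set $\{x,y,x^2y^2\}$ with $\langle x,y\rangle\cong\FF_7^2$.
\end{example}

\section{Commutation is the only obstruction}\label{sec:words}

\subsection{Separating two powers}

\begin{lem}\label{lem:powers}
Let $a\neq b$ be non-zero coprime integers. There is $r$ such that every group $G$ has an $r$-coloring in which $g^a$ and $g^b$ receive different colors whenever $g^a\neq g^b$.
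\end{lem}

\begin{proof}
We use the following fact twice. For every permutation $\sigma$ of a set there is a $3$-coloring which separates $x$ from $\sigma(x)$ whenever $x\neq\sigma(x)$. Indeed, each orbit of $\sigma$ is a cycle or a two-sided infinite path.

The elements $g$, $g^a$ and $g^b$ either all have finite order or all have infinite order. So we may treat the two kinds of elements separately.

\emph{Finite order.} Let $\nu_\ell$ denote the $\ell$-adic valuation. For each prime $\ell\mid ab$, record in the color of $x$ the residue of $\nu_\ell(\ord x)$ modulo $\nu_\ell(ab)+1$. Suppose that such a prime $\ell$ divides $\ord g$. It divides exactly one of $a$ and $b$, so
\[
1\leq|\nu_\ell(\ord g^a)-\nu_\ell(\ord g^b)|\leq\nu_\ell(ab).
\]
Hence $g^a$ and $g^b$ are separated.

On the set of elements whose order is finite and coprime to $ab$, both $g\mapsto g^a$ and $g\mapsto g^b$ are bijections. Thus $g^a\mapsto g^b$ is a permutation of this set, and a further $3$-coloring completes this case.

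\emph{Infinite order.} Call $x$ and $y$ equivalent if $x^s=y^t$ for some non-zero integers $s,t$. Choose a representative $x$ in each class. For $y$ in that class put $\mu(y)=s/t$, where $x^s=y^t$. This is well defined because $x$ has infinite order.

We have $\mu(g^b)=(b/a)\mu(g^a)$. Multiplication by $b/a$ is a permutation of $\mathbb{Q}\setminus\{0\}$ without fixed points. Composing $\mu$ with a $3$-coloring for this permutation separates $g^a$ from $g^b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (2)$\Rightarrow$(3) is trivial.

For (3)$\Rightarrow$(1), suppose that two distinct words $w,w'\in W$ commute. They generate an infinite cyclic group $\langle u\rangle$, so $w=u^a$ and $w'=u^b$ with $a\neq b$ non-zero and coprime. Let $r$ be given by Lemma \ref{lem:powers}. In the coloring provided by that lemma, $\varphi(w)$ and $\varphi(w')$ have different colors for every homomorphism $\varphi$ which is injective on $W$. Hence $W$ is not $r$-regular over any group.

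Finally, assume (1), and let $W'\supset W$ be finite. Apply Lemma \ref{lem:magnus} to the finite set of non-trivial words
\[
W\ \cup\ \{[w,w']:w,w'\in W,\ w\neq w'\}\ \cup\ \{w^{-1}w':w,w'\in W',\ w\neq w'\}.
\]
We obtain a prime $p$ and a homomorphism $\eta$ from $F_d$ to a finite group $B$ in which every non-trivial element has order $p$. It is injective on $W'$. The elements $\eta(w)$, $w\in W$, are non-trivial and pairwise non-commuting, so they generate distinct subgroups of order $p$.

Let $G$ be the finite group given by Corollary \ref{cor:elements} for these elements, and let $n\geq|G|$. Embed $G$ in $S_n$. Every $r$-coloring of $S_n$ then makes $\psi(\eta(W))$ monochromatic for some $\psi\in\Emb(B,S_n)$. The homomorphism $\varphi=\psi\circ\eta$ is injective on $W'$. This proves (2) and the last assertion. \qed

\section{A pattern which can be avoided in free groups}\label{sec:free}

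Although a free group satisfies no law, Theorem \ref{thm:main} has no analogue for colorings of the free group itself.

\begin{prop}
For every $d$ there is a finite coloring of $F_d$ with no monochromatic set $\{x,y,[x,y]\}$ such that $xy\neq yx$.
\end{prop}

\begin{proof}
The group $S^3$ of unit quaternions contains a copy of $F_d$, so it suffices to color $S^3$. Partition $S^3$ into finitely many sets of Euclidean diameter at most $\epsilon=1/5$. Color $x\neq1$ by the pair of sets containing $x$ and $x'=(x-1)/|x-1|$. Give $1$ a color of its own.

Suppose that $xy\neq yx$ and that $x$, $y$ and $z=[x,y]$ have the same color. Then
\[
|z-1|=|xy-yx|=|x(y-x)-(y-x)x|\leq2\epsilon.
\]
Hence $x$ and $y$ are within $3\epsilon$ of $1$, and $|yx-1|\leq6\epsilon$.

The quaternion $xy-yx$ is twice the vector product of the imaginary parts of $x$ and $y$. Therefore $\omega=(xy-yx)/|xy-yx|$ is orthogonal to $x-1$, and $|\omega-x'|=\sqrt2$. On the other hand, $z'=\omega(yx)^{-1}$, so
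\[
|\omega-x'|\leq|\omega-z'|+|z'-x'|\leq7\epsilon<\sqrt2.
\]
This is a contradiction.
\end{proof}

\section{Open questions}\label{sec:questions}

\subsection{Questions about words}

Our value of $n$ comes from many applications of Theorems \ref{thm:HJ} and \ref{thm:RZ}, and is presumably far too large.

\begin{question}
For a fixed set $W$ of pairwise non-commuting words, how fast does the least $n$ in Theorem \ref{thm:main}(2) grow with $r$?
\end{question}

The proof also uses the fact that every finite group embeds in a symmetric group. It gives no information about simple groups of bounded rank.

\begin{question}
Is every finite set of pairwise non-commuting words $r$-regular over $\mathrm{PSL}_2(\FF_p)$ for all sufficiently large primes $p$?
\end{question}

\subsection{Questions about embeddings}

Condition \eqref{eq:disjoint} is enough for words. However, a general system of equations may force two of its unknowns to have a common non-trivial power, and our theorems do not cover this case.

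\begin{question}
Let $b_1,\dots,b_k$ be elements of the same order in a finite group $B$. Suppose that $b_j^s=b_{j'}^t$ always implies $b_j^s=b_j^t$. Does the conclusion of Corollary \ref{cor:elements} hold?
\end{question}

\begin{question}
For which finite groups $A$ does Corollary \ref{cor:subgroups} remain true for colorings of the subgroups isomorphic to $A$?
\end{question}

\appendix

\section{Two facts about free groups}

\subsection{Products of cosets}

\begin{lem}\label{lem:RZvirt}
In a finitely generated virtually free group $P$, every product of finitely many cosets of finitely generated subgroups is closed in the profinite topology.
\end{lem}

\begin{proof}
Let $F$ be a free normal subgroup of finite index. If $K\leq P$ is finitely generated, then so is its finite index subgroup $K\cap F$. Hence the given product is a finite union of sets $g_1K_1g_2K_2\cdots g_mK_m$, with $K_j\leq F$ finitely generated.

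Moving the elements $g_j$ to the left, we can write such a set as $gK'_1\cdots K'_m$, where $K'_j\leq F$ is a conjugate of $K_j$. By Theorem \ref{thm:RZ}, the set $K'_1\cdots K'_m$ is closed in $F$. It is also closed in $P$, because $F$ is closed in $P$ and each finite index subgroup of $F$ contains a finite index normal subgroup of $P$. Translates and finite unions of closed sets are closed.
\end{proof}

\subsection{Quotients of prime exponent}

\begin{lem}\label{lem:magnus}
For every finite set $S\subset F_d\setminus\{1\}$ there are a prime $p$, a finite group $B$ satisfying the law $x^p=1$, and a homomorphism $\eta:F_d\to B$ with $1\notin\eta(S)$.
\end{lem}

\begin{proof}
By a theorem of Magnus \cite[Section 5.5]{MKS}, sending the $j$-th generator to $1+X_j$ embeds $F_d$ in the group of units of the ring of integer power series in non-commuting variables $X_1,\dots,X_d$.

For each word in $S$, choose a monomial of positive degree which has a non-zero coefficient in its image. Let $c$ bound the degrees of the chosen monomials. Let $p>c$ be a prime dividing none of the chosen coefficients.

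Reduce modulo $p$ and modulo all monomials of degree greater than $c$. Let $B$ be the image of $F_d$ in the resulting finite ring, and let $\eta$ be the induced homomorphism. Then $1\notin\eta(S)$. Every element of $B$ has the form $1+u$, where $u$ has no constant term, and $(1+u)^p=1+u^p=1$.
\end{proof}

\end{document}
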